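\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rb}{\overline R}
\newcommand{\Rh}{\widehat{\overline R}}
\newcommand{\Wb}{\overline W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the finiteness of logarithmic crystalline representations}
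\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishnamoorthy, Yang and Zuo proved a finiteness theorem, up to twist, for log
crystalline $\Z_{p^f}$-local systems whose reduction modulo $p$ is
geometrically absolutely irreducible. We give a short proof, valid for every
rank and all Hodge--Tate weights. It deduces the theorem from the finiteness of
irreducible tame $F$-isocrystals by a tensor power argument and an elementary
Liouville lemma.
\end{abstract}

\maketitle

\section{Introduction}

We work throughout with the following data.

\begin{setup}\label{setup}
Fix a finite field $k$ of characteristic $p$, and write $W=W(k)$ and
$K=W[1/p]$. Let $X$ be a smooth proper $W$-scheme with geometrically connected
fibers, $S\subset X$ a relative normal crossings divisor, and $U=X\setminus S$.
Put $\Pi=\pi_1(U_K)$ and $\Delta=\pi_1(U_{\bar K})$, so that
$\Pi/\Delta=\Gal(\bar K/K)$.
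\end{setup}

\begin{thm}\label{main}
In Setup \ref{setup}, let $r,f\geq1$. Consider the log crystalline
representations $\rho\colon\Pi\to\GL_r(\Z_{p^f})$ for which the reduction of
$\rho|_\Delta$ modulo $p$ is irreducible over $\overline{\mathbb F}_p$. Up to
isomorphism and twists by characters of $\Gal(\bar K/K)$, they are finite in
number.
\end{thm}

For $p$ odd, $r\leq p-2$ and $k\supset\mathbb F_{p^f}$, this is the main
theorem of Krishnamoorthy--Yang--Zuo \cite[Theorem 1.2]{KYZ1}, who view it as a
$p$-adic counterpart of Deligne's finiteness theorem \cite{Del87}. Their proof
uses Higgs--de Rham flows, stability, Langton's theorem and the uniqueness of
Hodge filtrations; the sequel \cite{KYZ2} relaxes the hypotheses. The closest
work to ours is that of Liu--Yang \cite{LY}, who also allow $K$ to be ramified.
They prove that the $F$-isocrystal of $\rho$ is irreducible and that it
determines $\rho|_\Delta$. To do so they realize rank one isocrystals of finite
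order by crystalline characters, apply the logarithmic period comparison of
\cite{DLLZ} in degree zero, and use the Pl\"ucker embedding.

We need neither of these two statements. Instead we take \emph{any} irreducible
subobject $\cA$ of the $F$-isocrystal of $\rho$. Up to twist there are finitely
many possible $\cA$, and some power $\cA^{\otimes N}$ has a nonzero horizontal
section. If $\rho$ and $\rho_0$ give the same $\cA$, this section produces a
$\Delta$-fixed vector in $\rho\otimes\rho_0^{\otimes(N-1)}$. Hence
$\rho|_\Delta$ is one of the finitely many constituents of the dual of
$\rho_0^{\otimes(N-1)}$. The Hodge filtration plays no role.

Like the earlier proofs, ours uses a full faithfulness theorem of Kedlaya and
the finiteness of $F$-isocrystals, which comes from the Langlands
correspondence \cite{Laf,Abe}. It quotes no cohomological comparison theorem.
The passage from horizontal sections to fixed vectors was used for this problem
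in \cite{LY}. It is a degree zero case of known comparison theorems
\cite{Fal02,Sch,DLLZ}, and we prove what we need directly. The device of taking
a power of the determinant of a subobject is classical; see \cite[\S4.2]{Del71}
and \cite[\S1]{AE}. What is new here is its use on the mixed tensor product
above. The note is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} states the two quoted theorems and the
definition of a log crystalline representation.
\item Section \ref{sec:proof} proves Theorem \ref{main}.
\item Section \ref{sec:rmk} comments on the hypotheses.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

By a \emph{log $F$-isocrystal} we mean a locally free convergent log
$F$-isocrystal $\cE$ on $(X_k,S_k)$. It has an underlying vector bundle with
logarithmic connection on $X_K$, whose residues are nilpotent because of the
Frobenius structure. Restrict $\cE$ to $U_k$, pass to the $|k|$-power
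Frobenius, and extend scalars from $K$ to $\Qpbar$. This gives an
overconvergent $F$-isocrystal $\cE^\dagger$ with $\Qpbar$-coefficients, of the
same rank, and $\cE\mapsto\cE^\dagger$ respects tensor products. We write $H^0$
for the space of global horizontal sections, with no condition on Frobenius.

\begin{thm}[Kedlaya]\label{ked}
For every log $F$-isocrystal $\cE$ one has
$H^0(\cE)\otimes_K\Qpbar=H^0(\cE^\dagger)$.
\end{thm}

Indeed, if $S_k$ has strict normal crossings, restriction from convergent log
isocrystals with nilpotent residues to overconvergent isocrystals is fully
faithful \cite[Theorem 6.4.5]{Ked}. In general one applies this \'etale locally
on $X_k$ and glues the sections.

An overconvergent $F$-isocrystal on $U_k$ is \emph{tame} if its pullback to
every smooth curve is log-extendable \cite[1.2]{AE}. Each $\cE^\dagger$ is
tame, and tameness passes to subobjects and tensor products. An object is
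\emph{constant} if it is pulled back from $\Spec k$. A \emph{constant twist} is
a tensor product with a constant object of rank one; it does not change the
underlying isocrystal.

\begin{thm}[Abe, Abe--Esnault {\cite[Corollary 4.3]{AE}}]\label{fin}
For each $n$, the irreducible tame overconvergent $F$-isocrystals on $U_k$ with
$\Qpbar$-coefficients and of rank at most $n$ fall into finitely many classes
under isomorphism and constant twist.
\end{thm}

We next recall how Faltings relates isocrystals to representations. Let $\Wb$
be the ring of integers of $\bar K$, with completion $\cO_{\Cp}$. Let
$\widetilde X$ be the normalization of $X$ in the universal cover of $U_K$. It
is a $\Wb$-scheme on which $\Pi$ acts, and $\Delta$ acts $\Wb$-linearly.

A \emph{chart} is a map $\Spec R\to X$, where $R$ is the $p$-adic completion of
the ring of an affine \'etale $X$-scheme with connected, nonempty special
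fiber. We require \'etale coordinates $z_1,\dots,z_d$ such that $S$ is given by
$z_1\cdots z_b=0$ and $z_{b+1},\dots,z_d$ are units. Then $R$ is a regular
domain. Let $\Rb$ be its normalization in a fixed universal cover of
$\Spec R\times_XU_K$, and let $\Rh$ be the $p$-adic completion of $\Rb$.

A \emph{framing} of the chart is an $X$-morphism
$c\colon\Spec\Rb\to\widetilde X$. The group $\Pi$ permutes the framings simply
transitively, and each framing gives an embedding $c^*\colon\cO_{\Cp}\to\Rh$. A
\emph{morphism of framed charts} is a homomorphism $\phi\colon\Rb\to\Rb{}'$
over $X$ that carries $R$ into $R'$ and satisfies $c'=c\circ\Spec\phi$.

Write $B^+(\Rb)=B^+_{\mathrm{dR}}(\Rh)$ and $B(\Rb)=B^+(\Rb)[1/t]$, where $t$
is Fontaine's period of $\Z_p(1)$, transported by $c^*$. These rings are
functorial in $\Rb$. The ring $B^+(\Rb)$ is $t$-torsion free and $t$-adically
separated, and $B^+(\Rb)/t=\Rh[1/p]$.

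For a log $F$-isocrystal $\cE$, let $\cE(\Rb)$ be its value on the log
thickening $A_{\mathrm{cris}}(\Rh)$, with scalars extended to $B(\Rb)$. It is
functorial in $\cE$ and in $\Rb$. Explicitly,
$\cE(\Rb)=\cE_R\otimes_{R[1/p]}B(\Rb)$, where $\cE_R$ is the projective
$R[1/p]$-module underlying $\cE$, and $R\to B^+(\Rb)$ is the lift of the
inclusion $R\subset\Rh$ with $z_i\mapsto[z_i^\flat]$. In particular
$\cE_R\to\cE(\Rb)$ is injective.

\begin{defn}\label{def}
A continuous representation $\rho$ of $\Pi$ on a finite free $\Z_p$-module $L$
is \emph{log crystalline} if there are a log $F$-isocrystal $\cE_L$ and, for
all framed charts, $B(\Rb)$-linear isomorphisms
\[
\alpha_c\colon\cE_L(\Rb)\longrightarrow L\otimes_{\Z_p}B(\Rb)
\]
that commute with morphisms of framed charts and satisfy
$\alpha_{gc}=\rho(g)\alpha_c$ for $g\in\Pi$. A representation over $\Z_{p^f}$
is log crystalline if the underlying $\Z_p$-representation is.
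\end{defn}

This is Faltings's notion of association \cite[V f)]{Fal89}, with scalars
extended to $B_{\mathrm{dR}}$ and with the compatibilities with Frobenius and
filtration left out. Leaving them out only enlarges the class to which Theorem
\ref{main} applies. The class is visibly closed under duals and tensor
products. It contains the representations $\mathbb D(M)$ attached to
logarithmic Fontaine--Faltings modules $M$, which are the ones considered in
\cite{KYZ1}. Indeed, $\mathbb D(M)$ consists locally of homomorphisms
$M\to A_{\mathrm{cris}}(\Rh)$, and for $L=\mathbb D(M)^\vee$ the evaluation map
serves as $\alpha_c$ \cite[II h), i)]{Fal89}.\footnote{We use the bijectivity
of $\alpha_c$ on only one chart, which may be taken disjoint from $S$. Along
$S$ we therefore need only the construction of $\mathbb D$, which is written
out in \cite{LYZ}.}

\section{The proof}\label{sec:proof}

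We first reduce Theorem \ref{main} to the following statement, which involves
no irreducibility hypothesis.

\begin{thm}\label{test}
For each $n$ there is a finite-dimensional $\Q_p$-representation $T$ of
$\Delta$ such that $\Hom_\Delta(T,L[1/p])\neq0$ for every nonzero log
crystalline $\Z_p$-representation $L$ of rank at most $n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{test}]
Put $\cO=\Z_{p^f}$ and $E=\cO[1/p]$, and take $T$ for $n=rf$. Let $L$ be the
$\cO$-lattice of a representation $\rho$ as in Theorem \ref{main}. Then
$L[1/p]$ is a simple $E[\Delta]$-module that receives a nonzero map from
$T\otimes_{\Q_p}E$. It is therefore one of the finitely many Jordan--H\"older
factors of $T\otimes_{\Q_p}E$.

It remains to show that $\rho$ and $\rho'$ differ by a twist whenever
$L[1/p]\cong L'[1/p]$ as $E[\Delta]$-modules. The $\cO$-module
$H=\Hom_{\cO[\Delta]}(L,L')$ is nonzero, and $H/p$ embeds in
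$\Hom_{\cO[\Delta]}(L/p,L'/p)$. By Schur's lemma, this last space is a line
spanned by an isomorphism. So $H=\cO u$ for an isomorphism $u$. The group $\Pi$
acts on $H$ through a character $\chi$ of $\Pi/\Delta$. This means that
$\rho'(g)u\rho(g)^{-1}=\chi(g)u$, and so $\rho'\cong\rho\otimes\chi$.
\end{proof}

To prove Theorem \ref{test} we must turn horizontal sections into fixed
vectors. Choose finitely many charts whose special fibers cover $X_k$, and
adjoin the connected components of their completed pairwise fiber products over
$X$. From now on we use only these finitely many charts. Call a family
$h=(h_c)$ of elements $h_c\in\Rh$, indexed by the framed charts, a
\emph{function} if
\begin{enumerate}
\item[(a)] it is compatible with morphisms of framed charts, and
\item[(b)] for each $m$ there is an open normal subgroup $\Pi_m\subset\Pi$ such
that $h_{gc}\equiv h_c\pmod{p^m}$ for all $c$ and all $g\in\Pi_m$.
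\end{enumerate}
Each $w\in\cO_{\Cp}$ defines a \emph{constant} function $(c^*w)$.

\begin{lem}[Liouville]\label{liouville}
Every function is constant.
\end{lem}

\begin{proof}
Fix a framed chart $(R_0,c_0)$. By Hensel's lemma, $R_0$ has a point with
values in a finite unramified extension of $W$. A prime of $\Rb_0$ above this
point gives a $\Wb$-algebra map $x\colon\Rb_0\to\Wb$, which extends to the
completions. After subtracting a constant from $h$, we may assume that
$x(h_{c_0})=0$. Suppose that $h\neq0$.

\emph{Rescaling.} Choose $m$ with $h\not\equiv0\pmod{p^m}$. By (b), the $h_c$
take finitely many values modulo $p^m$. Represent each value by an element $y$
of a normal finite $R$-subalgebra $R'\subset\Rb$. Consider the finitely many
valuations $v$ given by the height one primes of $R'$ above $p$, scaled so that
$v(p)=1$. For rational $a\geq0$, normality shows that $y\in p^a\Rb$ if and only
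if $v(y)\geq a$ for all these $v$. Hence there is a largest rational number $a$
such that $p^a$ divides every $h_c$. Divide $h$ by an element of $\Wb$ of
valuation $a$. We get a function, again called $h$, which still satisfies
$x(h_{c_0})=0$ and is divisible by no positive power of $p$. By normality,
$p\mid h_c^e$ implies $p^{1/e}\mid h_c$. As there are finitely many values
modulo $p$, it follows that \emph{some $h_c$ is not nilpotent modulo $p$}.

\emph{Descent to a proper scheme.} Take $\Pi_1$ as in (b) for the new $h$, and
let $Y$ be the normalization of $X$ in the corresponding finite cover of $U_K$.
Put $Z=(Y_k)_{\mathrm{red}}$. Since $Y$ is connected and proper over $W$,
Zariski's connectedness theorem shows that $Z$ is connected. Hence
$H^0(Z,\cO_Z)$ is a field.

For each chart, $Y\times_X\Spec R$ is normal, because $\Spec R\to X$ is a
regular morphism. It is thus a finite disjoint union of schemes $\Spec R_j$
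with $R_j$ a normal domain. A framing $c$ singles out one $R_j$ and identifies
it with $\Rb{}^G$, where $G\subset\Aut(\Rb/R)$ is the stabilizer of the map
$\Spec\Rb\to Y$. Every $R_j$ arises in this way, and two maps to $Y$ that
single out the same $R_j$ are conjugate under $\Aut(\Rb/R)$.

By (a) and (b), the class of $h_c$ in $\Rb/p$ is fixed by $G$. Lift it to
$y\in\Rb$. If the $G$-orbit of $y$ has $e$ elements, their product lies in
$R_j$ and is congruent to $h_c^e$ modulo $p$. Replacing $e$ by a multiple, we
may use one exponent for all framed charts. By lying over, the map
$(R_j/p)_{\mathrm{red}}\to(\Rb/p)_{\mathrm{red}}$ is injective. So $h^e$
determines a unique element of each $(R_j/p)_{\mathrm{red}}$, and by (a) these
elements agree on fiber products of charts. The schemes
$\Spec(R_j/p)_{\mathrm{red}}$ form an \'etale cover of $Z$, so the elements
glue to some $\eta\in H^0(Z,\cO_Z)$.

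Now $\eta$ vanishes at the reduction of $x$, and it lies in a field. Therefore
$\eta=0$, and every $h_c$ is nilpotent modulo $p$. This is a contradiction.
\end{proof}

\begin{prop}\label{fixed}
If $L$ is log crystalline and $H^0(\cE_L)\neq0$, then $L^\Delta\neq0$.
\end{prop}

\begin{proof}
Let $s$ be a nonzero horizontal section. It is nonzero on every chart, since
$X_K$ is connected, and it is a morphism from the trivial isocrystal to
$\cE_L$. So the elements $s_c=\alpha_c(s\otimes1)\in L\otimes B(\Rb)$ are
nonzero, are compatible with morphisms, and satisfy $s_{gc}=\rho(g)s_c$.

There are finitely many charts, and the $t$-adic order of $s_c$ does not depend
on the framing. Hence there is a largest integer $i$ such that every $s_c$ lies
in $L\otimes t^iB^+(\Rb)$. Reduce $t^{-i}s_c$ modulo $t$, and multiply by a
fixed power of $p$ to clear denominators. This gives elements
$\sigma_c\in L\otimes\Rh$, not all zero and compatible with morphisms. They
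satisfy $\sigma_{gc}=\rho'(g)\sigma_c$, where $\rho'$ is a Tate twist of
$\rho$.

As $\rho'$ is continuous, the coordinates of $\sigma$ in a basis of $L$ are
functions. By Lemma \ref{liouville}, there is a nonzero
$w\in L\otimes\cO_{\Cp}$ with $\sigma_c=c^*w$ for all $c$. For $g\in\Delta$ we
have $(gc)^*=c^*$ on $\cO_{\Cp}$ and $\rho'(g)=\rho(g)$, so $\rho(g)w=w$. Thus
$L^\Delta\otimes\Cp=(L\otimes\Cp)^\Delta$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Consider the irreducible subobjects of the $\cE_L^\dagger$, as $L$ runs over
the log crystalline representations of rank at most $n$. By Theorem \ref{fin},
they are represented up to constant twist by finitely many objects
$\cA_1,\dots,\cA_l$. For each $j$, fix a log crystalline $L_j$ with
$\cA_j\subset\cE_{L_j}^\dagger$.

The tensor powers of $\det\cA_j$ are tame of rank one. By Theorem \ref{fin},
two of them differ by a constant twist, so some positive power of $\det\cA_j$
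is constant. Since $\det\cA_j$ embeds in a tensor power of $\cA_j$, there is an
integer $N_j\geq1$ with $H^0(\cA_j^{\otimes N_j})\neq0$. Put
\[
T=\bigoplus_{j=1}^l\bigl(L_j^{\otimes(N_j-1)}\bigr)^\vee[1/p].
\]

Now let $L\neq0$ be log crystalline of rank at most $n$. Then $\cE_L^\dagger$
contains a constant twist of some $\cA_j$. Forgetting Frobenius, we obtain an
inclusion
\[
\cA_j^{\otimes N_j}=\cA_j\otimes\cA_j^{\otimes(N_j-1)}
\ \subset\ \bigl(\cE_L\otimes\cE_{L_j}^{\otimes(N_j-1)}\bigr)^\dagger .
\]
By Theorem \ref{ked}, the log $F$-isocrystal
$\cE_L\otimes\cE_{L_j}^{\otimes(N_j-1)}$ has a nonzero horizontal section. By
Proposition \ref{fixed}, $L\otimes L_j^{\otimes(N_j-1)}$ has a nonzero
$\Delta$-fixed vector. This vector is a nonzero $\Delta$-equivariant map
$(L_j^{\otimes(N_j-1)})^\vee\to L$, and so $\Hom_\Delta(T,L[1/p])\neq0$.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:rmk}

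\begin{rmk}
Theorem \ref{main} remains true over the ring of integers $\cO$ of any finite
extension $E/\Q_p$, assuming only that $L[1/p]$ is an absolutely irreducible
$E[\Delta]$-module. This is the generality of \cite[Theorem 1.2]{LY} when $K$
is unramified. Indeed, Theorem \ref{test} again leaves finitely many
possibilities for this module. By Burnside's theorem, the image of
$\cO[\Delta]$ contains $p^m\End_\cO(L)$ for some $m$. So every $\Delta$-stable
lattice is homothetic to one of the finitely many lattices between $p^mL$ and
$L$. Finally, if $L\cong L'$ over $\cO[\Delta]$, then
$\Hom_{\cO[\Delta]}(L,L')$ is generated by an isomorphism, and we conclude as
before.
\end{rmk}

\begin{rmk}
We applied Theorem \ref{fin} on $U_k$ itself, so $X$ need not be projective. If
it is projective, one may first restrict to a complete intersection curve, as
is done in \cite{KYZ1}. The argument then uses Theorem \ref{fin} only for
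curves, which is the case quoted there.
\end{rmk}

\end{document}
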